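\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\begin{center}
{\Large A min-sup proof of the $C^{1,1}$ Glaeser-Whitney\\[4pt]
extension theorem in Hilbert spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent\textbf{Abstract.} We give a short, self-contained proof of the
$C^{1,1}$ extension theorems of Daniilidis, Haddou, Le~Gruyer and
Ley~\cite{dhll18}, including their explicit formulae. At each point, the value
and the gradient of the extension are the minimum and the minimizer of a
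supremum of quadratics. A three-line computation shows that the inequality
assumed on the data then holds on the whole space, so that no regularity theorem
is needed. The same argument yields a minimal extension, and lowers the factor
$(5+\sqrt{29})/2$ for the extension of~\cite{dhll18} to $2+\sqrt5$.

\bigskip

\noindent\textbf{Key words.} Whitney extension problem, convex extension,
minimal extension, strong convexity.

\bigskip

\noindent\textbf{AMS Subject Classification} \ \textit{Primary} 54C20;
\textit{Secondary} 52A41, 26B25, 58C25.

\section{Introduction}

McShane's proof of the Lipschitz extension theorem~\cite{mcshane34} follows a
simple recipe: each data point imposes a lower bound on the unknown function,
and the supremum of these bounds is an extension. When derivatives are
prescribed as well, the natural lower bounds involve the unknown gradient. We
show that the recipe still works, with a very short verification, if the
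gradient is chosen to make the supremum as small as possible.\smallskip

Throughout, $\HH$ is a real Hilbert space and $\emptyset\neq S\subset\HH$. A
\emph{$1$-Taylor field} on $S$ is a pair of maps $\alpha:S\to\R$, $v:S\to\HH$.
An \emph{extension} of it is a function $G:\HH\to\R$, differentiable at the
points of $S$, with $G=\alpha$ and $\nabla G=v$ on $S$. Write
\[
\ell_s(x):=\alpha(s)+\langle v(s),x-s\rangle .
\]
The Glaeser-Whitney conditions require that
\begin{equation}\label{GW}
K_1:=\sup_{s\neq t}\frac{|\alpha(t)-\ell_s(t)|}{|t-s|^2}<+\infty,
\qquad
K_2:=\sup_{s\neq t}\frac{|v(t)-v(s)|}{|t-s|}<+\infty,
\end{equation}
where $s,t$ range over $S$ (such suprema are $0$ if $S$ is a singleton). They
characterize the fields that have a $C^{1,1}$ extension. This is due to
Whitney~\cite{whitney34} and Glaeser~\cite{glaeser58} in $\R^n$, and to
Wells~\cite{wells73} and Le~Gruyer~\cite{legruyer09} in Hilbert spaces.
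Le~Gruyer identified the least possible value of $\Lip(\nabla G)$ as
\begin{equation}\label{gamma}
\Gamma^1(S,(\alpha,v)):=\sup_{s\neq t}
\Big(|A_{st}|+\sqrt{A_{st}^2+B_{st}^2}\Big),
\end{equation}
where
\[
A_{st}=\frac{2(\alpha(s)-\alpha(t))+\langle v(s)+v(t),t-s\rangle}{|t-s|^2},
\qquad
B_{st}=\frac{|v(t)-v(s)|}{|t-s|}.
\]
An extension is \emph{minimal} if it attains this value, and \emph{almost
minimal} if it does so up to a universal factor. For \emph{convex} extensions
with an $M$-Lipschitz gradient, $M>0$, the corresponding condition is
\begin{equation}\tag{$C_M$}\label{CM}
\alpha(t)\ \geq\ \ell_s(t)+\frac1{2M}|v(t)-v(s)|^2
\qquad\text{for all } s,t\in S;
\end{equation}
see Azagra-Mudarra~\cite{am17} and, for finite subsets of $\R^n$,
Taylor-Hendrickx-Glineur~\cite{thg17}.\smallskip

Daniilidis, Haddou, Le~Gruyer and Ley~\cite{dhll18} solved the convex problem by
a limit of Lasry-Lions regularizations~\cite{ll86}. From this they deduced their
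main result, an explicit almost minimal extension under~\eqref{GW}.
Independently, Azagra, Le~Gruyer and Mudarra~\cite{alm18} obtained a minimal
extension from a convex envelope; theirs is the simplest earlier proof we know
in this generality. Both proofs build a function, show that it is convex and
semiconcave, call on a regularity criterion to obtain a Lipschitz gradient, and
recover the data by trapping the function between two barriers.\smallskip

Here the function and its gradient are produced together, by one minimization.
Condition~\eqref{CM} says that the data solve this problem on $S$, and the
growth of the objective around its minimizer gives~\eqref{CM} on all of $\HH$.
Convexity, differentiability and the sharp constant are then read off from that
inequality. We recover in this way both theorems of~\cite{dhll18}, for the same
functions. What we contribute is the proof: minimal extensions are known, and
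formulae of the type used here go back to Le~Gruyer-Phan~\cite{lgp15}.
Section~\ref{s-scope} gives further credits and a closer comparison.\smallskip

Our one tool is a classical consequence of the parallelogram law.

\begin{lemma}\label{growth}
Let $\e>0$, let $(c_s)_{s\in S}$ be real numbers, and suppose that
$\varphi(p):=\sup_{s\in S}\{c_s+\frac\e2|p-v(s)|^2\}$ is finite for some
$p\in\HH$. Then $\varphi$ has a unique minimizer $\bar p$, and
\[
\varphi(p)\geq\varphi(\bar p)+\frac\e2|p-\bar p|^2
\qquad\text{for all }p\in\HH.
\]
\end{lemma}

\begin{proof}
The number $m:=\inf\varphi$ is finite, since $\varphi\geq c_s$. Expanding the
squares gives, for $0<\theta<1$,
\[
m\leq\varphi(\theta p+(1-\theta)q)
\leq\theta\varphi(p)+(1-\theta)\varphi(q)-\frac\e2\theta(1-\theta)|p-q|^2 .
\]
With $\theta=\frac12$, this shows that a minimizing sequence is Cauchy. Its
limit $\bar p$ satisfies $\varphi(\bar p)=m$, because $\varphi$ is a supremum of
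continuous functions. Now take $q=\bar p$, subtract $(1-\theta)m$, divide by
$\theta$ and let $\theta\to0$.
\end{proof}

\section{Convex $C^{1,1}$ extension of $1$-fields by minimization}

As in~\cite{dhll18}, the sup and inf-convolutions of a function $g$ are denoted
by
\[
g^\e(x)=\sup_{y\in\HH}\Big\{g(y)-\frac{|y-x|^2}{2\e}\Big\},\qquad
g_\e(x)=\inf_{y\in\HH}\Big\{g(y)+\frac{|y-x|^2}{2\e}\Big\}.
\]
They occur only in part (b) below, whose purpose is to identify our function
with that of~\cite[Theorem~2.1]{dhll18}.

\begin{theorem}[$C^{1,1}$-convex extension]\label{thm-convex}
Let $(\alpha,v)$ be a $1$-Taylor field on $S$ satisfying~\eqref{CM}. For every
$x\in\HH$, the minimum
\begin{equation}\label{defF}
F(x):=\min_{p\in\HH}\ \sup_{s\in S}\Big\{\ell_s(x)+\frac1{2M}|p-v(s)|^2\Big\}
\end{equation}
is finite and is attained at a unique point $V(x)$. Moreover:
\begin{itemize}
\item[\rm(a)] $F$ is a convex $C^{1,1}$ extension of $(\alpha,v)$, with
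$\nabla F=V$ and $\Lip(\nabla F)\leq M$, and the field $(F,\nabla F)$
satisfies~\eqref{CM} on $\HH$.
\item[\rm(b)] The function $f:=\sup_{s\in S}\ell_s$ is the smallest continuous
convex extension of $(\alpha,v)$, and $(f^\e)_\e$ increases pointwise to $F$ as
$\e\nearrow 1/M$.
\end{itemize}
\end{theorem}

\begin{remark}
If we assign the gradient $p$ to a new point $x$, then~\eqref{CM} forces the
value at $x$ to be at least the supremum in~\eqref{defF}. This explains the
formula. It also shows that $F$ is the smallest extension whose field
satisfies~\eqref{CM} on $\HH$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-convex}]
Let $\Phi(x,p)\in\R\cup\{+\infty\}$ denote the supremum in~\eqref{defF}. For all
$p,h,w\in\HH$,
\begin{equation}\label{square}
\langle w,h\rangle+\frac1{2M}|p+Mh-w|^2
=\frac1{2M}|p-w|^2+\langle p,h\rangle+\frac M2|h|^2 .
\end{equation}
Taking $w=v(s)$, adding $\ell_s(x)$ and passing to the supremum, we get
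\begin{equation}\label{shift}
\Phi(x+h,p+Mh)=\Phi(x,p)+\langle p,h\rangle+\frac M2|h|^2 .
\end{equation}

\noindent\emph{Step 1: $(F,V)$ is well defined and agrees with the data.} Let
$t\in S$. Condition~\eqref{CM} says that $\Phi(t,v(t))\leq\alpha(t)$, while the
term $s=t$ gives $\Phi(t,p)\geq\alpha(t)+\frac1{2M}|p-v(t)|^2$. Hence
$F(t)=\alpha(t)$ and $V(t)=v(t)$. By~\eqref{shift}, every $\Phi(x,\cdot)$ is
then finite somewhere, so Lemma~\ref{growth} provides $F(x)$ and $V(x)$ for all
$x\in\HH$.\smallskip

\noindent\emph{Step 2: $(F,V)$ satisfies~\eqref{CM} on $\HH$.} Given
$x,y\in\HH$, put $h=y-x$ and $p=V(y)-Mh$. Using in turn~\eqref{shift},
Lemma~\ref{growth}, and~\eqref{square} with $w=V(x)$,
\begin{align*}
F(y)&=\Phi(x,p)+\langle p,h\rangle+\frac M2|h|^2\\
&\geq F(x)+\frac1{2M}|p-V(x)|^2+\langle p,h\rangle+\frac M2|h|^2\\
&=F(x)+\langle V(x),y-x\rangle+\frac1{2M}|V(y)-V(x)|^2 .
\end{align*}

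\noindent\emph{Step 3: proof of} (a). Put
$R(x,y)=F(y)-F(x)-\langle V(x),y-x\rangle$. By Step~2, $R\geq0$ and
\[
\frac1M|V(y)-V(x)|^2\leq R(x,y)+R(y,x)=\langle V(y)-V(x),y-x\rangle .
\]
By the Cauchy-Schwarz inequality, $V$ is $M$-Lipschitz, and then
$0\leq R(x,y)\leq M|y-x|^2$. So $F$ is Fr\'echet differentiable with
$\nabla F=V$. It lies above its tangents, hence is convex.\smallskip

\noindent\emph{Step 4: proof of} (b). We have $\ell_s\leq f\leq F$ for every
$s\in S$. Thus the convex function $f$ is locally bounded, hence continuous, and
has value $\alpha(s)$ and gradient $v(s)$ at $s$. Any convex extension lies
above its tangents $\ell_s$, hence above $f$.

Fix $x\in\HH$ and let $0<\e<1/M$. Exchanging two suprema gives
$f^\e(y)=\sup_s\{\ell_s(y)+\frac\e2|v(s)|^2\}$, and the substitution $y=x-\e p$
yields
\begin{equation}\label{subst}
m_\e:=(f^\e)_\e(x)=\inf_{p\in\HH}\varphi_\e(p),\qquad
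\varphi_\e(p):=\sup_{s\in S}\Big\{\ell_s(x)+\frac\e2|p-v(s)|^2\Big\}.
\end{equation}
Since $\varphi_\e\leq\Phi(x,\cdot)$, Lemma~\ref{growth} gives a minimizer $p_\e$
of $\varphi_\e$, and
\[
m_\e+\frac\e2|p_\delta-p_\e|^2\leq\varphi_\e(p_\delta)\leq m_\delta\leq F(x)
\qquad\text{for }\e\leq\delta<1/M .
\]
Therefore, as $\e\nearrow1/M$, $m_\e$ increases to some $m\leq F(x)$, and $p_\e$
converges to some $\bar p$ by the Cauchy criterion. Passing to the limit in
$\ell_s(x)+\frac\e2|p_\e-v(s)|^2\leq m$ for each $s$, we obtain
$F(x)\leq\Phi(x,\bar p)\leq m$.
\end{proof}

\section{$C^{1,1}$ extension of $1$-fields: minimal and almost minimal formulae}

As in~\cite{alm18,dhll18,thg17}, we reduce to the convex case by means of a
quadratic. For a field $(\alpha,v)$ and $\mu>0$, define the \emph{shifted field}
\[
\tilde\alpha(s):=\alpha(s)+\frac\mu2|s|^2,\qquad \tilde v(s):=v(s)+\mu s .
\]

\begin{theorem}[$C^{1,1}$-Glaeser-Whitney extension]\label{thm-main}
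Let $(\alpha,v)$ be a $1$-Taylor field on $S$ satisfying~\eqref{GW}, and write
$\Gamma=\Gamma^1(S,(\alpha,v))$. For every positive $\mu\geq\Gamma$, the shifted
field satisfies $(C_{2\mu})$. If $F$ is its extension given by
Theorem~\ref{thm-convex} with $M=2\mu$, then
\[
G(x):=F(x)-\frac\mu2|x|^2
\]
is a $C^{1,1}$ extension of $(\alpha,v)$, and
\begin{equation}\label{chain}
\Gamma\leq\Gamma^1(\HH,(G,\nabla G))=\Lip(\nabla G)\leq\mu .
\end{equation}
In particular, when $\Gamma>0$:
\begin{itemize}
\item[\rm(a)] the choice $\mu=\Gamma$ gives a minimal extension;
\item[\rm(b)] the choice
$\mu=\overline\mu:=2K_1+K_2+\sqrt{(2K_1+K_2)^2+K_2^2}$ is allowed, and gives
\[
\Lip(\nabla G)\leq(2+\sqrt5)\,\Gamma\leq\frac{5+\sqrt{29}}2\,\Gamma .
\]
\end{itemize}
\end{theorem}

\begin{remark}
(i) Part (b) contains~\cite[Theorem~3.1]{dhll18}. The convex extension is taken
there with $M=(\overline\mu+K_2)^2/(\overline\mu-2K_1)$. This equals
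$2\overline\mu$, because $\overline\mu^2=2(2K_1+K_2)\overline\mu+K_2^2$. By
Theorem~\ref{thm-convex}(b), the two functions $G$ are therefore the
same.\smallskip

\noindent(ii) If $\Gamma=0$, then $\overline\mu=K_1=K_2=0$ by
Lemma~\ref{constants}. All the $\ell_s$ are then one affine function,
which~\eqref{defF} returns for any $M>0$, and~\eqref{chain} holds with $\mu=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $s\neq t$ in $S$, put $h=t-s$, $w=v(t)-v(s)$ and $r=\alpha(t)-\ell_s(t)$, so
that
\begin{equation}\label{Ast}
A_{st}\,|h|^2=\langle w,h\rangle-2r .
\end{equation}
For the shifted field, the left side of $(C_{2\mu})$ minus the right side is
\[
r+\frac\mu2|h|^2-\frac1{4\mu}|w+\mu h|^2
=\frac{|h|^2}{4\mu}\big(\mu^2-2\mu A_{st}-B_{st}^2\big).
\]
As $\mu>0$, this is nonnegative exactly when
$\mu\geq A_{st}+\sqrt{A_{st}^2+B_{st}^2}$. Since $A_{ts}=-A_{st}$ and
$B_{ts}=B_{st}$, we find that, for any field on any set,
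\begin{equation}\label{equiv}
\Gamma^1\leq\mu\quad\Longleftrightarrow\quad
\text{the shifted field satisfies }(C_{2\mu}).
\end{equation}

By~\eqref{equiv} on $S$, Theorem~\ref{thm-convex} applies, and $G$ is a
$C^{1,1}$ extension of $(\alpha,v)$. The shifted field of $(G,\nabla G)$ is
$(F,\nabla F)$, which satisfies $(C_{2\mu})$ on $\HH$. By~\eqref{equiv} on
$\HH$, we get $\Gamma^1(\HH,(G,\nabla G))\leq\mu$. Directly from~\eqref{gamma},
this last constant is at least $\Gamma$ and at least $\Lip(\nabla G)$. The
equality in~\eqref{chain} is Lemma~\ref{equality}, and (a) and (b) follow from
Lemma~\ref{constants}; both lemmas are proved in the Appendix.
\end{proof}

\begin{remark}
Replacing $p$ by $p+\mu x$ in the formula for $F$ expresses $G$ in terms of the
original data:
\begin{equation}\label{defG}
G(x)=\min_{p\in\HH}\sup_{s\in S}\Big\{\alpha(s)
+\frac{\langle v(s)+p,x-s\rangle}2
+\frac{|p-v(s)|^2}{4\mu}-\frac\mu4|x-s|^2\Big\}.
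\end{equation}
The minimizer is $\nabla G(x)$.
\end{remark}

\section{Scope and limitations of the min-sup approach}\label{s-scope}

The construction of the extension consists of Lemma~\ref{growth}, Steps~1--3 and
the equivalence~\eqref{equiv}. Step~4 and the Appendix match it with the formula
and the constants stated in~\cite{dhll18}. Lemma~\ref{growth} and Steps~1--3
replace the following parts of the earlier short proofs.

\begin{itemize}
\item In~\cite{dhll18}: the quadratic barriers and their convolutions, the
preservation of convexity, the semigroup law, and the quoted theorem that a
semiconvex and semiconcave function on $\HH$ is $C^{1,1}$ with the same
constant.
\item In~\cite{alm18}: the comparison between tangent planes and paraboloids,
the second-difference bound for an infimum of paraboloids, its transfer to the
convex envelope, the $C^{1,1}$ criterion for convex functions with such a bound,
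and the separate proof that~\eqref{CM} holds for the resulting function.
\item In~\cite{thg17}, for finite subsets of $\R^n$: the transfer of the data by
Legendre-Fenchel conjugation, and the quoted duality between strong convexity
and Lipschitz gradients. Drori's primal version~\cite{drori17}, also for finite
sets, uses instead subdifferentials and the optimality conditions of a quadratic
program on a simplex.
\end{itemize}

Several of our ingredients have precedents. The idea of extending the inequality
rather than the function is that of~\cite{legruyer09,am17}, where points are
added one at a time with Zorn's lemma; see also~\cite{rh24}. Step~2 shows that
the lowest choices at different points are automatically compatible, so that no
induction is needed. Formula~\eqref{defG} is essentially the lower formula
of~\cite{lgp15}, where $p$ is restricted to an intersection of balls. The
equivalence~\eqref{equiv} is known through Wells' form of the
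condition~\cite{lgp15,alm18}. Finally, the substitution in~\eqref{subst}
exhibits $F$ as the Moreau envelope of $f^{1/M}$, and Steps~2 and~3 are a form of
the classical argument for the smoothness of such envelopes~\cite{moreau65},
which also underlies the duality used in~\cite{thg17}. For finite Kirszbraun
data, a Moreau envelope representation was recently derived from the convex
envelope formula in~\cite{mfs26}.\smallskip

Identity~\eqref{square} is a property of the squared Hilbert norm. We therefore
make no claim about $C^{1,\omega}$ convex extensions or superreflexive spaces,
which the method of~\cite{alm18} does reach.

\section{Appendix}

\subsection{Comparison of $\overline\mu$ with $\Gamma^1(S,(\alpha,v))$}

\begin{lemma}\label{constants}
Under~\eqref{GW}, the constant $\Gamma=\Gamma^1(S,(\alpha,v))$ is finite and
$\Gamma\leq\overline\mu\leq(2+\sqrt5)\,\Gamma$.
\end{lemma}

\begin{proof}
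We have $B_{st}\leq K_2$ and, by~\eqref{Ast}, $|A_{st}|\leq2K_1+K_2$. Hence
$\Gamma\leq\overline\mu$. Conversely, $B_{st}\leq\Gamma$ and, by~\eqref{Ast}
again, $2|r|/|h|^2\leq|A_{st}|+B_{st}\leq\Gamma$. Thus $K_2\leq\Gamma$ and
$2K_1\leq\Gamma$, which gives $\overline\mu\leq(2+\sqrt5)\,\Gamma$.
\end{proof}

\subsection{The constant $\Gamma^1$ on the whole space}

For completeness we include a proof of~\cite[Proposition~2.4]{legruyer09}.

\begin{lemma}\label{equality}
If $G:\HH\to\R$ is $C^{1,1}$, then $\Gamma^1(\HH,(G,\nabla G))=\Lip(\nabla G)$.
\end{lemma}

\begin{proof}
The inequality $\geq$ is clear from~\eqref{gamma}. Let $\mu>\Lip(\nabla G)$ and
$U=G+\frac\mu2|\cdot|^2$. Taylor's formula for $G$ gives, for all $x,y,z\in\HH$,
\[
U(x)+\langle\nabla U(x),z-x\rangle\leq U(z)
\leq U(y)+\langle\nabla U(y),z-y\rangle+\mu|z-y|^2 .
\]
At $z=y-\frac1{2\mu}(\nabla U(y)-\nabla U(x))$, the inequality between the outer
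terms is $(C_{2\mu})$ for $(U,\nabla U)$. By~\eqref{equiv},
$\Gamma^1(\HH,(G,\nabla G))\leq\mu$.
\end{proof}

\end{document}
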